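# The Maximum of Gál's GCD Sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma(N)$ be the supremum of $|A|^{-1}\sum_{m,n\in A}\gcd(m,n)/\operatorname{lcm}(m,n)$ over sets $A$ of at most $N$ positive integers. Gál found the order of magnitude of $\Gamma(N)$, and Lewko and Radziwiłł found its leading term. We determine $\Gamma(N)$ up to an additive error which is a negative power of $\log N$, and deduce a complete asymptotic expansion.

The main term comes from sets of divisors, but these sets are not extremal for large $N$. The best of them falls short of $\Gamma(N)$ by $(\log N)^{-1+1/\sqrt e+o(1)}$.

## 1. Introduction

Let $A$ be a finite nonempty set of positive integers, and put
$$G(A)=\frac1{|A|}\sum_{m,n\in A}\frac{\gcd(m,n)}{\operatorname{lcm}(m,n)},\qquad \Gamma(N)=\sup_{|A|\le N}G(A).$$
This sum arises in metric number theory, since $|A|G(A)/12$ is the mean square of $\sum_{n\in A}(\{nx\}-\frac12)$. Its estimation was set as a prize problem in 1947, at the suggestion of Erdős. Gál [Ga] proved that $\Gamma(N)\asymp(\log\log N)^2$, using sets of divisors for the lower bound. Lewko and Radziwiłł [LR] proved that
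$$\Gamma(N)\sim\frac{6e^{2\gamma}}{\pi^2}(\log\log N)^2 .$$
Sums with other exponents have been studied in connection with dilated series and the zeta function (cf. [ABS], [BS], [BT]). Terms of second order occur in the related lower bounds for $L(1,\chi)$ and $\zeta(1+it)$ (cf. [AMMP], [DW]). To our knowledge, no term of $\Gamma(N)$ beyond the first had been determined.

Here we determine all of them. Let $D(N)$ be the supremum of $G(A)$ when $A$ is the set of all divisors of an integer with at most $N$ divisors. We prove (Theorem 6.2) that
$$\Gamma(N)=D(N)+(\log N)^{-1+1/\sqrt e+o(1)} .$$
The last term is positive, and its exponent is exact. If $W>1$ is defined by $e^W/W=\log N$, it follows that $\Gamma(N)$ has an expansion in descending powers of $W$ (Corollary 6.3). In particular
$$\Gamma(N)=\frac{6e^{2\gamma}}{\pi^2}\big(\log\log N+\log\log\log N-\sigma_1+o(1)\big)^2,$$
where
$$\sigma_1=\sum_{k\ge1}\frac{\log\big(k(k+1)\log(1+1/k)\big)}{k(k+1)}\approx1.0115 .$$

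We treat this as a problem about approximate invariance in the group of positive rationals: how small can a set be if it is nearly invariant under multiplication by primes? We charge a price for $\log|A|$, as in Ramanujan's construction of superior highly composite numbers [Ra], and split this entropy among the primes. The difficulty is that the primes interact. We control the interaction with the triangular rearrangement of Knothe and Rosenblatt ([Kn], [Ro]), whose use in isoperimetry is familiar from Gromov's appendix to [MS].

Section 2 contains the definitions and the computation of $D(N)$. Section 3 reduces the problem to compressed sets. Section 4 proves an entropy inequality for a single prime, and Section 5 combines these inequalities into the upper bound. In Section 6 we improve on sets of divisors by removing their corners, and we derive the expansion.

The arithmetic inputs are the estimates of Chebyshev and Mertens, the prime number theorem with its classical error term, and the Brun–Titchmarsh inequality. We use the last in the form that an interval of length $h\ge2$ contains $O(h/\log h)$ primes.

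## 2. Definitions and the Case of Divisor Sets

We identify a positive rational with its vector of exponents $x=(x_p)\in\bigoplus_p\mathbb Z$.

**Definition 2.1.** For a finite nonempty set $A\subset\bigoplus_p\mathbb Z$, put
$$K(x,x')=\prod_pp^{-|x_p-x'_p|},\qquad S(A)=\sum_{x,x'\in A}K(x,x'),\qquad G(A)=S(A)/|A|.$$

For sets of integers this is the quantity considered above. Since $K$ is translation invariant, allowing rationals does not change $\Gamma(N)$. Note that $G$ is multiplicative on Cartesian products over disjoint sets of primes.

Let $K_p$ be convolution by $p^{-|j|}$ on $\ell^2(\mathbb Z)$. Its symbol is a Poisson kernel, so
$$0\le K_p\le Z_pI,\qquad Z_p=\frac{p+1}{p-1}.$$
We have $S(A)=\langle 1_A,(\bigotimes K_p)1_A\rangle$, where the tensor product is over any finite set of primes containing those which occur in $A$.

**Definition 2.2.** For $t>0$ and $\ell\in\mathbb N$, put
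$$\varphi(t)=\min_{L\in\mathbb N}\Big(\frac tL+\log L\Big),\qquad \psi_t(\ell)=\frac t\ell+\log\ell-\varphi(t).$$
An integer $L$ is *optimal for $t$* if $\psi_t(L)=0$. For $y\ge2$, put
$$C(y)=\prod_pZ_p\exp\Big(-\frac2y\,\varphi(y/p)\Big).$$

Let $\tau_0=0$ and $\tau_k=k(k+1)\log(1+1/k)$, so that $k<\tau_k<k+1$ for $k\ge1$. Define a step function on $(0,2]$ by $\tau(\zeta)=\tau_k$ for $2/(k+1)<\zeta\le2/k$.

**Lemma 2.3.** *An integer $L$ is optimal for $t$ if and only if $\tau_{L-1}\le t\le\tau_L$. In that case $t/2<L<t+1$, and*
$$\psi_t(\ell)=\frac12\left|\int_{2/L}^{2/\ell}|t-\tau(\zeta)|\,d\zeta\right|.\tag{2.1}$$
*Moreover $\varphi(t)=t$ for $t\le1$, and $1+\log t\le\varphi(t)\le1+\log(1+t)$ for all $t>0$.*

**Proof.** We have $\psi_t(k+1)-\psi_t(k)=(\tau_k-t)/(k(k+1))$. This gives all the assertions except the last two inequalities. For those, minimize over real $L$ and take $L=\lceil t\rceil$, respectively. $\Box$

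In particular, the factors of $C(y)$ with $p>y$ are at least $1$ and equal $1+O(p^{-3})$. So the product converges.

We now attach a parameter to each $N\ge2$. List the numbers $p\tau_k$, for $p$ prime and $k\ge1$, in nondecreasing order. Start with all $L_p=1$, and raise $L_p$ from $k$ to $k+1$ on reaching $p\tau_k$. Stop at the last step after which $\prod L_p\le N$, and let $y=y(N)$ be the number reached at that step. Then $L_p$ is optimal for $t_p=y/p$ for every $p$, and
$$N/2<\prod_pL_p\le N .$$
Since $L_p\ge2$ for $p\le y/2$, and $\sum_{p\le y}\varphi(y/p)\ll y/\log y$, we have
$$\log N\asymp y/\log y.\tag{2.2}$$
The symbols $y$, $t_p$, $L_p$ and $\varepsilon=2/y$ keep this meaning throughout. The box $\mathcal B=\prod_p\{0,\dots,L_p-1\}$ is the set of divisors of $\prod p^{L_p-1}$.

**Proposition 2.4.** *We have $D(N)\le N^{2/y'}C(y')$ for every $y'\ge2$, and*
$$D(N)\ge G(\mathcal B)\ge N^\varepsilon C(y)\big(1-O(y^{-1}\log y)\big).$$

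**Proof.** The value of $G$ on $\{1,p,\dots,p^{L-1}\}$ is
$$g_p(L)=Z_p\big(1-e_p(L)\big),\qquad e_p(L)=\frac{2p(1-p^{-L})}{L(p^2-1)} .$$
For $L\ge2$ we have $e_p(L)\ge2/(pL)$, while $g_p(1)=1\le Z_pe^{-2/p}$. Thus $g_p(L)\le Z_pe^{-2/(pL)}$ in all cases, and so
$$g_p(L)L^{-2/y'}\le Z_p\exp\big(-2\varphi(y'/p)/y'\big).$$
Multiplying over $p$ gives the upper bound.

For the lower bound, note that $\log(1-e_p(L))=-2/(pL)+O(1/(p^2L))$. Since $L_p>y/(2p)$, we have $\sum_p1/(p^2L_p)\ll y^{-1}\log y$. Hence
$$G(\mathcal B)=C(y)\Big(\prod_pL_p\Big)^\varepsilon\big(1+O(y^{-1}\log y)\big),$$
and it remains to recall that $\prod L_p>N/2$. $\Box$

By (2.2) and Mertens' theorem, it follows that $1\le D(N)\ll(\log y)^2$.

## 3. Compressed Sets

Enumerate $\mathbb Z$ as $0,1,-1,2,-2,\dots$, and let $\iota(j)\in\{0,1,2,\dots\}$ be the position of $j$ in this list. Call $A$ *compressed* if every line in a coordinate direction meets $A$ in an initial segment of the list. For $x\in A$, let $\ell_p(x)$ be the number of points of $A$ on the line through $x$ in direction $p$.

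**Lemma 3.1.** *For every finite $A$ there is a compressed $A'$ with $|A'|=|A|$ and $S(A')\ge S(A)$.*

**Proof.** We use the following case of the rearrangement inequality [HLP, Theorem 371]: among sets $I,J\subset\mathbb Z$ of given finite sizes, $\sum_{i\in I,j\in J}p^{-|i-j|}$ is largest when both are initial segments.

Fix $p$, and replace the intersection of $A$ with each line in direction $p$ by the initial segment of the same size. Applying the inequality to each pair of lines shows that $S$ does not decrease. If the set changes, the nonnegative integer $\sum_{x\in A}\sum_p\iota(x_p)$ decreases. So finitely many such steps produce a compressed set. $\Box$

Until the end of Section 5 we fix $\alpha$ with $1/\sqrt e<\alpha<1$, and we take $N$ large. Implied constants may depend on $\alpha$. Put
$$z=y^\alpha,\qquad y_1=y\log y,\qquad P=\{p:z<p\le y_1\},\qquad \rho=\log(1/\alpha)<\tfrac12 .$$
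Then $\sum_{p\in P}1/p=\rho+o(1)$.

The *children* of $j\in\mathbb Z$ are its neighbours farther from $0$. Their number is $\nu(j)=1+1_{j=0}$. Let $(Rg)(j)$ be the sum of $g$ over the children of $j$. For $p\in P$, define
$$Q_p=I+\frac{R-\nu}p,\qquad c_p(j)=\exp\Big(\frac2p\,1_{j=0}\Big).$$
Thus $Q_p$ is the Markov operator which moves to each child with probability $1/p$. We regard $\nu$ and $c_p$ both as functions and as multiplication operators. A direct computation at $j=0$ and at $j\ne0$ gives
$$(Q_p^*c_p)(j)=1+O(p^{-2})\quad\text{for all }j.\tag{3.1}$$

Let $Q_p$ act on the coordinate $x_p$. For a compressed set $A$, put
$$u=\Big(\prod_{p\in P}Q_p\Big)1_A,\qquad c(x)=\prod_{p\in P}c_p(x_p).$$
Then $0\le u\le1$ and $1\le c\ll1$. The function $u$ vanishes outside $A$, because a child comes later in the list than its parent. Expectations below refer to a uniformly chosen $x\in A$.

**Lemma 3.2.** *Let $A$ be compressed, and let $n(x)$ be the number of primes $p>y_1$ with $\ell_p(x)\ge2$. Then*
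$$G(A)\le\big(1+O(1/z)\big)\Big(\prod_{p\le y_1}Z_p\Big)\Big(\mathbb E[cu^2]+O\big(\mathbb E[n]/y_1\big)\Big).$$

**Proof.** Each of the operators
$$K_p,\qquad Z_pQ_p^*c_pQ_p,\qquad (I+R/p)^*(I+R/p)$$
equals $I+(R+R^*)/p+O(p^{-2})$ in norm. So $K_p$ is at most $1+O(p^{-2})$ times either of the other two. Use the second operator for $p\in P$, the third for $p>y_1$, and $K_p\le Z_pI$ for $p\le z$. Tensor products preserve inequalities between positive operators. Hence
$$S(A)\le\big(1+O(1/z)\big)\Big(\prod_{p\le y_1}Z_p\Big)\sum_xc(x)\tilde u(x)^2,$$
where $\tilde u$ is obtained from $u$ by applying $I+R/p$ in each coordinate $p>y_1$.

Since $A$ is compressed, $\tilde u$ vanishes outside $A$, and on $A$ we have
$$\tilde u(x)\le u(x)\prod_{p>y_1,\ \ell_p(x)\ge2}(1+2/p).$$
By telescoping and Mertens' theorem, the square of the last product is at most
$$1+\sum_{p>y_1,\ \ell_p(x)\ge2}O\Big(\frac1p\Big(\frac{\log p}{\log y_1}\Big)^4\Big)=1+O\big(n(x)/y_1\big).\qquad\Box$$

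## 4. The One-Dimensional Case

In this section we measure how far a mixture of initial segments is from a single optimal one.

Fix $t>0$ and an integer $L$ optimal for $t$. Let $\ell$ be a random positive integer taking finitely many values. Given $\ell$, let $i$ be uniform on $\{0,\dots,\ell-1\}$. Put
$$f(j)=\mathbb P(i=j),\qquad F(j)=\mathbb P(i\ge j).$$
Then $f$ is nonincreasing and $f(0)=\mathbb E[1/\ell]$. Given $(\ell,i)$, let $\xi$ be uniform on $(F(i+1),F(i)]$. Thus $\xi$ is uniform on $(0,1]$.

**Definition 4.1.** The *deficit* is $d=tf(0)+H(f)-\varphi(t)$, where $H(f)=-\sum_j f(j)\log f(j)$.

Jensen's inequality gives $\mathbb E[-\log f(i)\mid\ell]\ge\log\ell-\log(1-F(\ell))$. Therefore
$$d\ge\mathbb E\big[\psi_t(\ell)-\log(1-F(\ell))\big]\ge0.\tag{4.1}$$

The integer in position $i$ has a child in position $i+2$. When $i=0$ it also has a child in position $1$. So the number of its children outside the initial segment of length $\ell$ is $b_1+b_2$, where
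$$b_1=1_{i\ge\ell-2},\qquad b_2=1_{\ell=1}.$$
We compare these with functions of $\xi$ alone. Put
$$\zeta_1=\xi,\qquad\zeta_2=2-\xi,\qquad b_k^{(m)}=1_{\zeta_k\le2/m}\quad(k=1,2,\ m\in\mathbb N).$$
The laws of $\zeta_1$ and $\zeta_2$ add up to Lebesgue measure on $(0,2]$. Given parameters $\delta$ and $B$, a disagreement at $\zeta$ receives the weight
$$s_t(\zeta)=\begin{cases}\zeta,&\zeta>B/t,\\ (\delta/t)\min\big(1,|t-\tau(\zeta)|\big),&\zeta\le B/t.\end{cases}$$

**Lemma 4.2.** *For each $\delta\in(0,1)$ there is $B\ge4$, depending only on $\delta$, such that*
$$t\sum_{k=1}^2\mathbb E\Big[\big|b_k-b_k^{(L)}\big|\,s_t(\zeta_k)\Big]\le(2+16\delta)\,d .$$

**Proof.** Write $r=t/\ell$ and $\chi(r)=r-1-\log r$. By Lemma 2.3, $0\le\chi(r)-\psi_t(\ell)\le1/t$. Choose $r_0\ge2$ such that $r\le(1+\delta)\chi(r)$ for $r\ge r_0$. Then choose $B\ge6r_0$ so large that $(1-3r_0/B)^{-1}\le1+\delta$, and that
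$$\chi(r)\le(1+\delta)\psi_t(\ell)\quad\text{whenever }t>B/2\text{ and }r\ge1+\delta .$$

We first treat the events $\zeta_k>B/t$. They occur only if $t>B/2$. On them $b_k^{(L)}=0$, since $2/L<4/t$. Their contribution, conditional on $\ell$, is
$$T=t\sum_k\mathbb E\big[b_k\zeta_k1_{\zeta_k>B/t}\mid\ell\big].$$
We claim that
$$T\le2(1+\delta)^2\big(\psi_t(\ell)-\log(1-F(\ell))\big).\tag{4.2}$$

We always have $T\le2r$. For $\ell\ge2$ this holds because $\mathbb E[b_1\mid\ell]=2/\ell$. For $\ell=1$ it holds because $\zeta_1+\zeta_2=2$. This proves (4.2) when $r\ge r_0$.

Suppose that $r<r_0$. Then $\ell>3$ and $b_2=0$. Since $f(j)\le1/(j+1)$, the event $b_1=1$ implies
$$\xi\le F(\ell-2)\le F(\ell)+3/\ell\le F(\ell)+3r_0/t.$$
If also $\xi>B/t$, then $\xi\le(1+\delta)F(\ell)$. Hence $T\le2(1+\delta)rF(\ell)$. For $r\le1+\delta$ this gives (4.2). For $r>1+\delta$, use
$$rF(\ell)\le\chi(r)-\log(1-F(\ell)),$$
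which is the inequality $\log v\le v-1$ at $v=r(1-F(\ell))$. This proves the claim. By (4.1), these events contribute at most $(2+6\delta)d$.

We now treat the events $\zeta_k\le B/t$. Let $\ell'$ be a copy of $\ell$, independent of $(\ell,i,\xi)$, and put
$$\kappa=\mathbb E(1-\ell/\ell')_+=\mathbb EF(\ell).$$
We make three comparisons.

(i) Almost surely $b_2^{(\ell')}=1_{\ell'=1}$. So $\mathbb E|b_2-b_2^{(\ell')}|=2\,\mathbb P(\ell=1,\ \ell'\ge2)\le4\kappa$.

(ii) Given $\ell$ and $\ell'$, consider the probability that $b_1\ne1_{i\ge\ell'-2}$. It is at most $1-\ell'/\ell$ if $\ell'\le\ell$. It is at most $\min(2,\ell'-\ell)/\ell\le3(1-\ell/\ell')$ if $\ell'>\ell$. Its mean is therefore at most $4\kappa$.

(iii) Put $j=(\ell'-2)_+$. Then $1_{i\ge\ell'-2}=1_{\xi\le F(j)}$ and $b_1^{(\ell')}=1_{\xi\le1-j/\ell'}$. Given $\ell'$, these differ with probability $|F(j)-(1-j/\ell')|$. The uniform laws on initial segments of lengths $\ell$ and $\ell'$ have total variation distance $1-\min(\ell,\ell')/\max(\ell,\ell')$. So the mean of this probability is at most $2\kappa$.

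Thus $\sum_k\mathbb E|b_k-b_k^{(\ell')}|\le10\kappa$. Also, by (2.1),
$$\sum_k\mathbb E\Big[\big|b_k^{(\ell')}-b_k^{(L)}\big|\,|t-\tau(\zeta_k)|\Big]=2\,\mathbb E\psi_t(\ell).$$
The events $\zeta_k\le B/t$ therefore contribute at most $\delta(10\kappa+2\mathbb E\psi_t(\ell))$. By (4.1) this is at most $10\delta d$. $\Box$

Since $2\rho<1$, we can fix $\delta\in(0,1)$ with
$$2\rho(1+\delta)^2(1+8\delta)<1.\tag{4.3}$$
Fix $B$ as in Lemma 4.2. The next lemma says that small weights are rare.

**Lemma 4.3.** *Uniformly for $s\ge0$,*
$$m(s):=\sum_{p\in P}\frac1p\,\operatorname{meas}\{\zeta\in(0,2]:s_{t_p}(\zeta)\le s\}\le(\rho+o(1))\,s+O(y^{-1/2}).$$

**Proof.** The points $\zeta>B/t_p$ contribute at most $s\sum_{p\in P}1/p$. For the other points, put $a=s/\delta$.

Each prime $p\le ay$ contributes at most $B/(pt_p)=B/y$. There are $O(ay/\log y)$ such primes in $P$, because there are none unless $ay>z$.

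If $p>ay$, then the interval $(2/(k+1),2/k]$ contributes only when $|t_p-\tau_k|\le at_p<1$. In that case $t_p\le3k$ and $k\le y$, and the contribution is at most $6/(ky)$. For a given $k$, such primes lie in an interval of length at most $2ay/k$. By Brun–Titchmarsh their number is $O(ay/(k\log y)+y^{1/4})$.

Summing over $k$, we see that the points $\zeta\le B/t_p$ contribute $O(a/\log y+y^{-3/4}\log y)$ in all. $\Box$

## 5. The Upper Bound

Put $\theta_p=\exp(\varepsilon\varphi(t_p))$ and $\Theta=\prod_{p\in P}\theta_p$. Lemma 2.3 gives
$$0\le\log\Theta\ll\frac1{\log y}+\sum_{y<p\le y_1}\frac1p=o(1).$$

In the following proposition, the deficits lower the main part of $\mathbb E[cu^2]$, while the variance of $u$ raises it. The second effect is at most about $2\rho$ times the first. This is the source of the exponent $1/\sqrt e$.

**Proposition 5.1.** *If $A\subset\mathbb Z^P$ is compressed and $1\le|A|\le N$, then*
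$$\mathbb E[cu^2]\le|A|^\varepsilon/\Theta+O(y^{-1/2}).$$

**Proof.** Subscripts such as $<p$ and $>p$ refer to the corresponding primes of $P$. Thus $c_{<p}=\prod_{q<p}c_q(x_q)$ and $Q_{>p}=\prod_{q>p}Q_q$.

Conditionally on $x_{<p}$, the pair $(\ell_p(x),\iota(x_p))$ is of the kind considered in Section 4. Take $t=t_p$ and $L=L_p$ there, and write $f_p,F_p,d_p$ for the resulting objects. They are functions of $x_{<p}$.

Given $x$, choose the $\xi_p$ independently, with $\xi_p$ uniform on $\big(F_p(\iota(x_p)+1),F_p(\iota(x_p))\big]$. This interval depends only on $x_{\le p}$. Hence $\xi_p$ is uniform on $(0,1]$ conditionally on $(x_{<p},\xi_{<p})$. It follows that the $\xi_p$ are independent and uniform.

Write $b_{p,k}$, $b^*_{p,k}$ and $s_{p,k}$ for $b_k$, $b_k^{(L_p)}$ and $s_{t_p}(\zeta_k)$. The first is a function of $x$. The other two are functions of $\xi_p$ alone. The operators $Q_q$ will act on $x$ only, with all the $\xi$'s held fixed.

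Since $u$ vanishes outside $A$, (3.1) gives
$$\mathbb E[cu]=1+O(1/z).\tag{5.1}$$
Similarly, let $g(x,\xi_p)\ge0$ vanish for $x\notin A$. Fixing $x_{\le p}$ and $\xi_p$, and summing over $x_{>p}$, we get
$$\mathbb E[c\,Q_{>p}g]=\big(1+O(1/z)\big)\,\mathbb E[c_{<p}\,g].\tag{5.2}$$
Finally, put
$$a=|A|^\varepsilon/\Theta,\qquad\Delta=\varepsilon\sum_{p\in P}\mathbb E[c_{<p}d_p]\ge0 .$$

*The mean of $c$.* Let $M_p=c_p(x_p)f_p(\iota(x_p))^{-\varepsilon}/\theta_p$. Since $2/p=\varepsilon t_p$, Jensen's inequality gives
$$\mathbb E[M_p\mid x_{<p}]\ge e^{\varepsilon d_p}\ge1+\varepsilon d_p.$$
We have $\prod_pf_p(\iota(x_p))=1/|A|$, so $\prod_pM_p=ac$. Also $\prod_{q<p}M_q\ge c_{<p}/\Theta$. Telescoping the product gives
$$a\,\mathbb E[c]\ge1+\Delta/\Theta.\tag{5.3}$$

*The variance of $u$.* Put $\lambda_p=1-(b^*_{p,1}+b^*_{p,2})/p$. These variables are independent and take values in $[0,1]$. Their product has variance $O(1/z)$ and mean
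$$\lambda=\prod_{p\in P}\Big(1-\frac2{pL_p}\Big)=1+o(1).$$
Since $Q_p1_A=1_A\big(1-(b_{p,1}+b_{p,2})/p\big)$, we have
$$Q_{\ge p}1_A=\lambda_pQ_{>p}1_A-\frac1p\sum_kQ_{>p}\big(1_A(b_{p,k}-b^*_{p,k})\big).$$
Iterating this identity gives, on $A$,
$$\Big|u-\prod_p\lambda_p\Big|\le V:=\sum_{p,k}\frac{T_{p,k}}p,\qquad T_{p,k}=Q_{>p}\big(1_A|b_{p,k}-b^*_{p,k}|\big)\in[0,1].$$
Consequently
$$\mathbb E[c(u-\lambda)^2]\le(1+\delta)\,\mathbb E[cV^2]+O(1/z).\tag{5.4}$$

Expand $V^2$, and assign each pair of terms to the one with the larger weight. This gives
$$V^2\le2\sum_{p,k}\frac{T_{p,k}}p\Big(\frac2p+X_p(s_{p,k})\Big),\qquad X_p(s)=\sum_{q\ne p}\sum_{j=1}^2\frac1q\,1_{s_{q,j}\le s}.$$
For fixed $s$, the variable $X=X_p(s)$ has mean $\mu\le m(s)$ and variance at most $2\mu/z$. If $\mu>0$, then $X\le(1+\delta)\mu+(X-\mu)^2/(4\delta\mu)$. So in all cases
$$\mathbb E\big(X_p(s)-(1+\delta)m(s)\big)_+\le\frac1{2\delta z}.$$
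The same bound holds at $s=s_{p,k}$, because $X_p(\cdot)$ is independent of $\xi_p$. Both $c$ and $\sum_{p\in P}1/p$ are bounded, so Lemma 4.3 now gives
$$\mathbb E[cV^2]\le2(1+\delta)(\rho+o(1))\sum_{p,k}\frac1p\,\mathbb E[c\,T_{p,k}s_{p,k}]+O(y^{-1/2}).$$

Apply (5.2) with $g=1_A|b_{p,k}-b^*_{p,k}|s_{p,k}$, and then apply Lemma 4.2 conditionally on $x_{<p}$. Since $pt_p=y$, the last sum is at most $(1+O(1/z))(1+8\delta)\Delta$. By (4.3) and (5.4), there is a constant $\vartheta<1$ such that
$$\mathbb E[c(u-\lambda)^2]\le\vartheta\Delta+O(y^{-1/2}).\tag{5.5}$$

*Conclusion.* By (5.1), (5.3) and (5.5),
$$\begin{aligned}
\mathbb E[cu^2]&=2\lambda\,\mathbb E[cu]-\lambda^2\,\mathbb E[c]+\mathbb E[c(u-\lambda)^2]\\
&\le2\lambda-\frac{\lambda^2}a-\Big(\frac{\lambda^2}{|A|^\varepsilon}-\vartheta\Big)\Delta+O(y^{-1/2}).
\end{aligned}$$
Here $2\lambda-\lambda^2/a\le a$. The expression in parentheses is positive for large $N$, because $|A|^\varepsilon=1+o(1)$ by (2.2). $\Box$

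**Theorem 5.2.** *For every fixed $\alpha\in(1/\sqrt e,1)$,*
$$\Gamma(N)\le N^\varepsilon C(y)\big(1+O(y^{\alpha-1})\big).$$

**Proof.** By Lemma 3.1 it suffices to consider a compressed set $A$ with $|A|\le N$. Let $w$ denote the coordinates of $x$ outside $P$, and let $A_w\subset\mathbb Z^P$ be the corresponding slice. Each slice is compressed, so Proposition 5.1 gives
$$\mathbb E[cu^2]\le\mathbb E\big[|A_w|^\varepsilon\big]/\Theta+O(y^{-1/2}).$$

The entropy of $w$ is $H(w)=\mathbb E\log(|A|/|A_w|)$. By the chain rule, and since conditioning reduces entropy,
$$H(w)\ge\sum_{p\notin P}\mathbb E\log\ell_p(x)\ge(\log2)\,\mathbb E[n].$$
We have $\varepsilon\log|A|\le1$, and $e^{-v}\le1-v/2$ on $[0,1]$. Therefore
$$\mathbb E\big[|A_w|^\varepsilon\big]\le|A|^\varepsilon\Big(1-\frac{\log2}y\,\mathbb E[n]\Big).$$
Since $y_1=y\log y$ and $\Theta=1+o(1)$, this saving absorbs the term $O(\mathbb E[n]/y_1)$ in Lemma 3.2. Hence
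$$G(A)\le\big(1+O(y^{-1/2})\big)\frac{N^\varepsilon}\Theta\prod_{p\le y_1}Z_p .$$
Finally,
$$\frac1\Theta\prod_{p\le y_1}Z_p\le C(y)\exp\Big(\varepsilon\sum_{p\le z}\varphi(t_p)\Big)=C(y)\big(1+O(z/y)\big).\qquad\Box$$

## 6. Comparison with Divisor Sets

We now show that $1/\sqrt e$ cannot be lowered. We put a weight on the box $\mathcal B$ which decays slowly near its faces. Then we pass to a level set, as in Namioka's derivation of Følner sets from approximately invariant functions [Na].

**Proposition 6.1.** *Fix $\alpha\in(1/2,1/\sqrt e)$. There is $c_0>0$ such that, for all large $N$, some $A\subset\mathcal B$ satisfies*
$$G(A)\ge G(\mathcal B)\Big(1+c_0\,\frac{y^{\alpha-1}}{\log y}\Big).$$

**Proof.** Choose $\beta<1$ with $\rho=\log(\beta/\alpha)>\frac12$. Then choose $\eta\in(0,\frac12)$ with $\rho e^{-2\rho\eta}>\frac12$. In this proof let
$$P=\{p:y^\alpha<p\le y^\beta\},\qquad s=y^{\alpha-1}/\log y .$$
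Then $\sum_{p\in P}1/p\to\rho$. Uniformly for $p\in P$ we have $L_p\to\infty$ and $sL_p\to0$.

Put $I_p=\{0,\dots,L_p-1\}$ and $w_p=\lfloor\eta L_p/2\rfloor$. On $I_p$ define
$$h_p(j)=\big(w_p-\min(j,L_p-1-j)\big)_+ .$$
Let $\mu_p$ be the probability on $I_p$ proportional to $e^{-sh_p}$, extended by zero. Put $\mu=\bigotimes_{p\in P}\mu_p$ and $h(x)=\sum_{p\in P}h_p(x_p)$.

The level sets $A_v=\{\mu>v\}$ satisfy
$$\int_0^\infty|A_v|\,dv=1,\qquad\int_0^\infty S(A_v)\,dv=\sum_{x,x'}K(x,x')\min(\mu(x),\mu(x')).$$
So on some nonempty level set $A'$, the value of $G$ is at least the last sum. On the support of $\mu$ we have
$$\min(\mu(x),\mu(x'))=\sqrt{\mu(x)\mu(x')}\;e^{-s|h(x)-h(x')|/2}.$$
Write $k_p(j)=p^{-|j|}/Z_p$, which is a probability on $\mathbb Z$. It follows that
$$G(A')\ge\Big(\prod_{p\in P}Z_pr_p\Big)\Big(1-\frac s2\,\mathbb E\Big|\sum_{p\in P}Y_p\Big|\Big),\qquad r_p=\sum_{j,j'}k_p(j-j')\sqrt{\mu_p(j)\mu_p(j')}.\tag{6.1}$$
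Here the $Y_p$ are independent, and $Y_p=h_p(j)-h_p(j')$, where $(j,j')$ has probability proportional to its term in $r_p$.

*Estimate of $r_p$.* Let $o_p(j)=\sum_{j'\notin I_p}k_p(j-j')$. Then
$$1-r_p=\frac12\sum_{j,j'\in\mathbb Z}k_p(j-j')\Big(\sqrt{\mu_p(j)}-\sqrt{\mu_p(j')}\Big)^2=\sum_{j\in I_p}\mu_p(j)\,o_p(j)+O(s^2/p).$$
The average of $h_p$ on $I_p$ is $\bar h_p=w_p(w_p+1)/L_p$, and for $j\in I_p$ we have
$$L_p\mu_p(j)=1-s\big(h_p(j)-\bar h_p\big)+O(s^2L_p^2).$$
Moreover
$$\sum_{j\in I_p}o_p(j)=L_pe_p(L_p)=\frac{2+o(1)}p,\qquad\sum_{j\in I_p}o_p(j)\big(w_p-h_p(j)\big)=O(p^{-2}).$$
Since $(w_p-\bar h_p)/L_p\to\eta/2-\eta^2/4$, we obtain
$$r_p=1-e_p(L_p)+\frac sp\Big(\eta-\frac{\eta^2}2+o(1)\Big).$$
Therefore
$$\prod_{p\in P}Z_pr_p\ge\Big(1+s\rho\Big(\eta-\frac{\eta^2}2+o(1)\Big)\Big)\prod_{p\in P}g_p(L_p).\tag{6.2}$$

*Estimate of the expectation.* Replace $Y_p$ by $0$ when $|j-j'|\ge2$. This changes the expectation in (6.1) by $O(\sum_{p\in P}p^{-2})=o(1)$. The modified $Y_p$ is symmetric, takes values in $\{0,\pm1\}$, and is nonzero with probability $(2\eta+o(1))/p$.

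Let $n$ be the number of nonzero terms. Then $\mathbb E[n]\to2\rho\eta$, and $n$ converges in law to a Poisson variable with this mean. Given $n$, the mean of $|\sum Y_p|$ is at most $n$, and it equals $1$ when $n=2$. Hence
$$\mathbb E\Big|\sum_pY_p\Big|\le\mathbb E[n]-\mathbb P(n=2)+o(1)=2\rho\eta-2\rho^2\eta^2e^{-2\rho\eta}+o(1).\tag{6.3}$$

Combining (6.1), (6.2) and (6.3) gives
$$G(A')\ge\Big(1+s\rho\eta^2\Big(\rho e^{-2\rho\eta}-\frac12+o(1)\Big)\Big)\prod_{p\in P}g_p(L_p).$$
The set $A=A'\times\prod_{p\notin P}\{0,\dots,L_p-1\}$ has the required property. $\Box$

**Theorem 6.2.** *As $N\to\infty$,*
$$\Gamma(N)-D(N)=(\log N)^{-1+1/\sqrt e+o(1)} .$$
*The same holds with $D(N)$ replaced by $\inf_{y'\ge2}N^{2/y'}C(y')$.*

**Proof.** By Proposition 2.4, the quantities $D(N)$, $G(\mathcal B)$, $N^\varepsilon C(y)$ and the infimum agree up to a factor $1+O(y^{-1}\log y)$. They are all $y^{o(1)}$, and $y=(\log N)^{1+o(1)}$ by (2.2). Now let $\alpha$ tend to $1/\sqrt e$, from above in Theorem 5.2 and from below in Proposition 6.1. $\Box$

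For the expansion, put
$$\sigma_j=\sum_{k\ge1}\frac{(\log\tau_k)^j}{k(k+1)},\qquad\text{so that }\sigma_1\approx1.0115\text{ and }\sigma_2\approx1.987 .$$

**Corollary 6.3.** *Let $W>1$ satisfy $e^W/W=\log N$. There are constants $\beta_0,\beta_1,\dots$ such that, for every fixed $J\ge1$,*
$$\Gamma(N)=\frac{6e^{2\gamma}}{\pi^2}\Big(W^2-2\sigma_1W+\sum_{j=0}^{J-1}\frac{\beta_j}{W^j}+O(W^{-J})\Big).$$
*The constant term is $\beta_0=2\sigma_1^2-2\sigma_1-\sigma_2-2$.*

**Proof.** By (2.2) we have $|\log y-W|\le X$ for some constant $X\ge1$. By Theorem 6.2 and Proposition 2.4, it suffices to expand the infimum of $N^{2/y'}C(y')$ over $y'=e^v$ with $|v-W|\le X$.

Put $a_j=\int_1^\infty\varphi(t)(\log t)^jt^{-2}\,dt$. For every fixed $M$, the prime number theorem and partial summation give
$$\prod_{p\le y'}Z_p=\frac{6e^{2\gamma}}{\pi^2}v^2\big(1+O(v^{-M-1})\big),\qquad\frac1{y'}\sum_{p\le y'}\varphi(y'/p)=\sum_{j<M}\frac{a_j}{v^{j+1}}+O(v^{-M-1}).$$
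Write $v=W+x$ and $\omega=1/W$, and take $M\ge2$. Then
$$N^{2/y'}C(y')=\frac{6e^{2\gamma}}{\pi^2}W^2\exp\big(2\omega\,\Phi(x,\omega)+O(\omega^{M+1})\big),$$
where
$$\Phi(x,\omega)=e^{-x}+\frac{\log(1+\omega x)}\omega-\sum_{j<M}\frac{a_j\omega^j}{(1+\omega x)^{j+1}} .$$

This function is analytic near $[-X,X]\times\{0\}$. The function $\Phi(x,0)=e^{-x}+x-a_0$ has a unique minimum, at $x=0$, and this minimum is nondegenerate. By the implicit function theorem, $\min_{|x|\le X}\Phi(x,\omega)$ is analytic near $\omega=0$. It equals
$$\Phi(0,\omega)+O(\omega^2)=1-a_0-a_1\omega+O(\omega^2).$$
As $M$ is arbitrary, exponentiating gives an expansion to all orders. After the factor $6e^{2\gamma}/\pi^2$, it begins
$$W^2+2(1-a_0)W+2(1-a_0)^2-2a_1.$$

Finally, $\varphi(1)=1$, and $\varphi'(t)=\sum_{k:\tau_k>t}1/(k(k+1))$ away from the points $\tau_k$. Integration by parts gives $a_0=1+\sigma_1$ and $a_1=1+\sigma_1+\sigma_2/2$. $\Box$

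Since $W=\log\log N+\log\log\log N+o(1)$, this contains the formula stated in the introduction.

**Remark 6.4.** Theorem 6.2 and Corollary 6.3 remain true if the supremum defining $\Gamma(N)$ is taken over sets with exactly $N$ elements. Put $N'=\lfloor N/\log N\rfloor$. Given $A$ with $|A|\le N'$, take $\lfloor N/|A|\rfloor$ disjoint dilates of $A$, and add arbitrary integers to reach $N$ elements. The value of $G$ on the resulting set is at least $(1-1/\log N)G(A)$. Also $D(N)\le D(N')(1+O(y^{-1}\log y))$, by Proposition 2.4 with $y'=y(N')$. Both losses are smaller than the difference in Theorem 6.2.

**Question 6.5.** What is the order of magnitude of the factor $(\log N)^{o(1)}$ in Theorem 6.2?
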